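\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\numberwithin{equation}{section}

\begin{document}

\title[PERMUTATION ENTROPY]{PERMUTATION ENTROPY OF SMOOTH DYNAMICAL SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the Kolmogorov--Sinai entropy of a dynamical system equals the permutation entropy of an observed time series. We prove that it does for every $C^{1+\alpha}$ map, in any dimension, and almost every smooth observable. We also prove that equality fails in general, already for continuous interval maps.
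\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An experiment seldom reveals the state of the system under study. It produces readings of one quantity, taken with an instrument whose scale may be distorted in an unknown way. What can still be trusted is which of two readings is the larger. Bandt and Pompe \cite{BP} proposed to measure complexity from such comparisons alone, and their permutation entropy has become a standard tool in time series analysis. It serves there as a substitute for the Kolmogorov--Sinai entropy. The subject of this paper is whether the two are equal.

Let $T$ be a map preserving a probability measure $\mu$, with Kolmogorov--Sinai entropy $h_\mu(T)$. Let $\varphi$ be a real function, the \emph{observable}. We write $x_t=T^tx$ and $X_t=\varphi(x_t)$. Say that $i$ \emph{precedes} $j$ if $X_i<X_j$, or if $X_i=X_j$ and $i<j$. The resulting order $\pi_n$ on $\{0,\dots,n-1\}$ is the \emph{ordinal pattern} of $x$. We denote its Shannon entropy with respect to $\mu$ by $H_n(\varphi)$. The \emph{permutation entropy} is $\limsup H_n(\varphi)/n$. The theory starts with a result from \cite{BKP}.

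\begin{theorem}[Bandt, Keller, Pompe]
If $T$ is a piecewise monotone interval map, $\mu$ is invariant and $\varphi(x)=x$, then $H_n(\varphi)/n\to h_\mu(T)$.
\end{theorem}

Gutjahr and Keller \cite{GK} allowed countably many intervals of monotonicity, provided that these form a partition of finite entropy. For general systems, permutation entropy is at least $h_\mu(T)$ when the observations determine the state \cite{KS,AKM}. The opposite inequality has remained open, even on the interval; see \cite{KUU,GK2}. In higher dimensions, where monotonicity is not available, we know of no general result. Amig\'o \cite{Amigo} obtained equality for a different quantity, in which the readings are discretized before they are compared. Misiurewicz \cite{Mis} showed that the topological version, which counts patterns, fails for continuous interval maps.

We first answer the general question in the negative. A deterministic signal can be as disordered as independent noise, for which $H_n=\log n!\sim n\log n$.

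\begin{theorem}\label{counter}
In each of the following settings there is an example with $\mu$ ergodic and $H_n(\varphi)\sim n\log n$.
\begin{enumerate}
\item[(i)] $T$ is a continuous map of $[0,1]$, $\varphi(x)=x$, and $h_\mu(T)=0$.
\item[(ii)] $T$ is a $C^\infty$ diffeomorphism of $\R^2$, $\varphi$ is $C^\infty$, and $\mu$ is compactly supported with $h_\mu(T)\le\log 2$.
\end{enumerate}
\end{theorem}

So a positive answer needs some regularity of the map, and it must leave out some observables, as the embedding theorem of Takens does. We show that nothing more is needed.

\begin{theorem}\label{main}
Let $T:\R^m\to\R^m$ and $\varphi:\R^m\to\R$ be of class $C^{1+\alpha}$, where $0<\alpha\le1$. Let $K$ be compact with $T(K)\subset K$, and let $\mu$ be an invariant probability measure on $K$. Then for Lebesgue almost every polynomial $p$ of degree at most $4m+3$,
$$
\lim_{n\to\infty}\frac1n H_n(\varphi+p)=h_\mu(T).
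$$
\end{theorem}

The map need not be invertible, and the measure need not be ergodic or hyperbolic. Maps of compact manifolds are included: embed the manifold in $\R^m$ and extend $T$ and $\varphi$ using a tubular neighborhood. Thus equality is prevalent among smooth observables, in the sense of \cite{SYC}. In two familiar settings the proof gives more.

\begin{corollary}\label{interval}
For every $C^{1+\alpha}$ map of a compact interval, every invariant probability measure $\mu$ and $\varphi(x)=x$, we have $H_n(\varphi)/n\to h_\mu(T)$.
\end{corollary}

\begin{corollary}\label{complex}
Let $P$ be a complex polynomial of degree $d\ge2$, let $\mu$ be an invariant probability measure on $\mathbb C$, and let $\varphi_\theta(z)=\mathrm{Re}(e^{i\theta}z)$. Then $H_n(\varphi_\theta)/n\to h_\mu(P)$ for all $\theta$ outside a set of Hausdorff dimension zero.
\end{corollary}

The exceptional sets depend on $\mu$. We do not know whether they can contain a non-constant real analytic observable of a real analytic map for which permutation entropy is too large, nor whether Theorem \ref{main} holds for $C^1$ maps.

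The idea of the lower bound comes from Forn\ae ss and Peters \cite{FP}, who showed that the real parts of the orbits of a non-exceptional polynomial retain the entropy $\log d$. They bound the number of \emph{mirrored} points, which the observer cannot tell apart. They then resolve the remaining ambiguity only once in $k$ steps and let the dynamics carry the answer forward, so that its cost per step is $O(1/k)$. Our lower bound follows this argument closely. The upper bound resembles it in one respect. We supply extra information only at a sparse set of times, and the derivative of $T$ carries it to nearly all the comparisons that matter.

Section 2 introduces transversal observables and contains the proof of Theorem \ref{counter}. Mirrored orbits and the lower bound are treated in Section 3. In Section 4 we bound the entropy of orbits recorded with very high precision, and in Section 5 we use this to bound permutation entropy from above. Theorem \ref{main} and its corollaries are deduced in Section 6.

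\section{Preliminary results}

Except in the construction for Theorem \ref{counter}, we take $T,\varphi,K,\mu$ as in Theorem \ref{main}. Only the values near $K$ matter, so after a cut-off we may assume that $T$ and $\varphi$ have compact support. Logarithms are natural unless a base is shown.

\begin{lemma}\label{holder}
There is a $c\ge1$ such that for all $s\ge1$ we have $\|DT^s\|\le e^{cs}$, and both $DT^s$ and $\nabla(\varphi\circ T^{s-1})$ are $\alpha$-H\"older with constant $e^{cs}$.
\end{lemma}

\begin{proof}
Let $L\ge2$ bound $DT$, $\nabla\varphi$ and their H\"older constants. By the chain rule, each derivative in the statement is a product of $s$ factors bounded by $L$, evaluated at points $T^tx$ with $t<s$. Changing one factor at a time gives the H\"older constant $sL^sL^{\alpha s}\le L^{3s}$.
\end{proof}

The upper bound will require that two readings are rarely much closer than the states which produce them.

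\begin{definition}
Put
$$
\beta_n(\varphi)=\sum_{k=1}^n\mu\left\{x:\ |\varphi(T^kx)-\varphi(x)|<e^{-\sqrt n}\,|T^kx-x|\right\}.
$$
We call $\varphi$ \emph{transversal} if $\beta_n(\varphi)\log n\to0$.
\end{definition}

\begin{lemma}\label{transversal}
The observable $\varphi(x)+a\cdot x$ is transversal for almost every $a\in\R^m$. If $m=2$, then $\varphi_\theta$ is transversal for all $\theta$ outside a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
For $x\ne y$, the inequality $|\varphi(y)-\varphi(x)+a\cdot(y-x)|<\tau|y-x|$ confines $a$ to a slab of width $2\tau$. Hence the integral of $\beta_n$ over $a$ in a fixed ball is $O(ne^{-\sqrt n})$. It follows that $\sum_n\beta_n\log n<\infty$ for almost every $a$.

Suppose that the Borel set of $\theta$ for which $\varphi_\theta$ is not transversal has positive dimension. By Frostman's lemma it carries a probability measure $\sigma$ with $\sigma(I)\le C|I|^s$ for all arcs $I$ and some $s>0$. For $z\ne w$, the inequality $|\varphi_\theta(z-w)|<\tau|z-w|$ confines $\theta$ to two arcs of length $O(\tau)$. So $\int\beta_n\,d\sigma=O(ne^{-s\sqrt n})$, and $\varphi_\theta$ is transversal for $\sigma$-almost every $\theta$. This is a contradiction.
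\end{proof}

We turn to the counterexamples. Both come from one order on an odometer.

\begin{example}\label{odometer}
Let $p_k\le2^k$ be the $k$-th prime, and put
$$
N_k=2^{2^k},\qquad q_k=p_k^{N_k},\qquad Q_k=q_1\cdots q_k,\qquad Q_0=1.
$$
Let $R$ be the translation by $(1,1,\dots)$ on $G=\prod_k\Z/q_k\Z$. The $q_k$ are pairwise coprime, so $R$ is minimal and Haar measure is its only invariant measure. Its entropy is zero. Choose de Bruijn sequences $a_k:\Z/q_k\Z\to\{0,\dots,p_k-1\}$ of order $N_k$. This means that every word of length $N_k$ occurs exactly once in a period. So if $g_k$ is uniformly distributed, then $a_k(g_k),\dots,a_k(g_k+N_k-1)$ are independent and uniform.

To $g\in G$ we attach the list $a_1(g_1),a_2(g_2),\dots$, in which for each $j$ we insert $g_j\in\{0,\dots,q_j-1\}$ directly after the term $a_{Q_j}(g_{Q_j})$. Call the resulting symbols $\sigma_1(g),\sigma_2(g),\dots$. They are continuous and they determine $g$. We order $G$ lexicographically by these symbols.
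\end{example}

\begin{lemma}\label{noise}
For $g$ distributed by Haar measure, the order of the points $g,Rg,\dots,R^{n-1}g$ has entropy $(1-o(1))\,n\log n$.
\end{lemma}

\begin{proof}
The entropy is at most $\log n!$. For the lower bound let $n$ be large, let $s$ be the largest index with $N_s<n$, and put $t=s+\lceil3\log_2n\rceil$. Then $s\le\log_2\log_2n$. The symbols up to $a_t$ are $a_1,\dots,a_t$ and those $g_j$ with $Q_j<t$. For such $j$ we have $N_j\le Q_j<n$, so $j\le s$.

Condition on $g_1,\dots,g_s$. Divide the times $0\le i<n$ into classes according to the values at $R^ig$ of $a_1,\dots,a_s$ and of the $g_j$ with $Q_j<t$. The number of classes is at most $r=2^{s^2}t=n^{o(1)}$. The vectors
$$
v_i=\big(a_k(g_k+i)\big)_{s<k\le t},\qquad 0\le i<n,
$$
are independent and uniform on a set with at least $n^3$ elements. With probability at least $1-1/n$ they are distinct. Given this event their lexicographic order is a uniformly random permutation, and within each class it agrees with the order of the points $R^ig$. If the classes have sizes $n_1,n_2,\dots$, the conditional entropy on this event is therefore at least
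$$
\sum_j\log n_j!\ \ge\ \sum_jn_j\log\frac{n_j}e\ \ge\ n\log\frac n{er}.
$$
Conditioning does not increase entropy, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
If $\epsilon_j>0$ decrease fast enough, then $f=\sum\epsilon_j\sigma_j$ is a continuous and strictly increasing function from $G$ to $[0,1]$. Extend $f\circ R\circ f^{-1}$ from $f(G)$ to a continuous map $T$ of $[0,1]$, and let $\mu$ be the image of Haar measure. Lemma \ref{noise} gives (i).

For (ii) we use a Toeplitz sequence. For $t\in\Z\setminus\{0\}$ let $\omega_t\in\{0,1\}$ be the parity of the largest $k$ with $Q_k\mid t$, and let $\omega_0=0$. We claim that $t$ modulo $Q_k$ is determined by the symbols within a bounded distance of $t$. Assume this for $k$. A multiple of $Q_k$ whose symbol differs from the parity of $k$ is a multiple of $Q_{k+1}$, and every interval of length $2Q_{k+1}$ contains such a position. This proves the claim for $k+1$. Hence the orbit closure $Y$ of $\omega$ under the shift has a continuous factor map onto $(G,R)$.

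Take for $T$ a diffeomorphism with a Smale horseshoe, and view $Y$ as a subset of the horseshoe. Any ergodic measure $\mu$ on $Y$ has entropy at most $\log2$ and projects to Haar measure. Each $\sigma_j$ lifts to a locally constant function on $Y$, which extends to a compactly supported $C^\infty$ function $\tilde\sigma_j$ on $\R^2$. If the $\epsilon_j$ decrease fast enough, then $\varphi=\sum\epsilon_j\tilde\sigma_j$ is $C^\infty$. Its time series is that of $f$, so Lemma \ref{noise} applies again.
\end{proof}

\section{Mirrored Orbits}

We now prove the lower bound. The terminology is adapted from \cite{FP}.

\begin{definition}
A point $y\in K$ \emph{mirrors} $x$ if $\varphi(T^ty)=\varphi(T^tx)$ for all $t\ge0$. We allow $y=x$. We say that $\varphi$ has \emph{few mirrors} if there are integers $N\ge0$ and $M\ge1$ with the following property: for $\mu$-almost every $x$ with an infinite orbit, $T^N$ takes at most $M$ values on the set of points which mirror $x$.
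\end{definition}

\begin{lemma}\label{lower}
If $\varphi$ has few mirrors, then $\liminf H_n(\varphi)/n\ge h_\mu(T)$.
\end{lemma}

\begin{proof}
We regard the $\pi_k$ as an increasing sequence of finite partitions of $K$. For a partition $\mathcal P$ write $\mathcal P^{(n)}=\bigvee_{t<n}T^{-t}\mathcal P$. Since $\pi_n$ refines $\pi_k^{(n-k)}$, we have $\liminf H_n/n\ge h_\mu(T,\pi_k)$. So it is enough to prove that
$$
\lim_{k\to\infty}h_\mu(T,\pi_k)\ge h_\mu(T).
$$
By the ergodic decomposition of entropy and monotone convergence, we may assume that $\mu$ is ergodic. A periodic orbit has entropy zero, so we may also assume that almost every orbit is infinite.

As in \cite{KS,AKM}, the patterns determine the readings. Indeed, let $\nu=\varphi_*\mu$ and $F(u)=\nu((-\infty,u))$. The pattern $\pi_k$ determines the proportion of $i<k$ with $X_i<X_0$, which tends to $F(X_0)$ almost surely by the ergodic theorem. The function $F$ is injective on the set of $u$ with $\nu([u,u+\eta))>0$ for all $\eta>0$, and this set has full measure. Hence, up to null sets, the increasing partitions $\mathcal R_k=\pi_k^{(k)}$ generate a $\sigma$-algebra containing $\mathcal B=\sigma(X_0,X_1,\dots)$.

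Let $\mathcal P$ be a finite partition. Cutting time into $j$ blocks of length $s$ gives
$$
H(\mathcal P^{(js)})\le H(\mathcal R_k^{(js)})+jH(\mathcal P^{(s)}\mid\mathcal R_k).
$$
Divide by $js$, let $j\to\infty$, and then let $k\to\infty$. As $h_\mu(T,\mathcal R_k)=h_\mu(T,\pi_k)$, we obtain
$$
h_\mu(T,\mathcal P)\le\lim_{k\to\infty}h_\mu(T,\pi_k)+\frac1sH(\mathcal P^{(s)}\mid\mathcal B).
$$
The conditional measure of $\mu$ with respect to $\mathcal B$ at $x$ is carried by the points which mirror $x$. So $H(\mathcal P^{(s)}\mid\mathcal B)\le N\log\#\mathcal P+\log M$. Now let $s\to\infty$.
\end{proof}

The next lemma is a standard dimension count, in the style of \cite{SYC,BGS}.

\begin{lemma}\label{few}
For almost every polynomial $p$ of degree at most $4m+3$, the observable $\varphi+p$ has few mirrors.
\end{lemma}

\begin{proof}
Let $N=2m+2$, and let $V$ be the space of polynomials of degree at most $2N-1$. Fix $x$ with an infinite orbit. For $p\in V$ and $y$ in the open set $U=\{y:T^Ny\ne T^Nx\}$, consider the equations
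\begin{equation}\label{mirroreq}
(\varphi+p)(T^ty)=(\varphi+p)(T^tx),\qquad 0\le t<N.
\end{equation}
The graph with edges $\{T^tx,T^ty\}$, $t<N$, has between $N$ and $2N$ vertices, and no loops or isolated vertices. Elements of $V$ take arbitrary values at these vertices. So the rank of the equations with respect to $p$ is the number of vertices minus the number of components, which is at least $N/2=m+1$.

By the implicit function theorem, the solutions $(p,y)\in V\times U$ lie in countably many $C^1$ manifolds of dimension $\dim V-1$. Their projection to $V$ has measure zero. The set of pairs $(p,x)\in V\times K$ for which \eqref{mirroreq} has a solution $y\in K$ with $T^Ny\ne T^Nx$ is $\sigma$-compact. By Fubini's theorem, almost every $p$ satisfies the definition with this $N$ and $M=1$.
\end{proof}

\section{Metric Entropy}

In this section and the next we pass to the natural extension. Thus $(x_t)_{t\in\Z}$ is a stationary process with $x_{t+1}=Tx_t$ and with $x_0$ distributed by $\mu$. We discard null sets without comment, and we write $\E$ for expectation.

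We will show that an orbit of length $n$ can be recorded with precision $e^{-o(n)}$ at no extra cost in entropy. For diffeomorphisms, a pointwise statement of this kind is due to Ben Ovadia and Rodriguez Hertz \cite{BR}. We give a proof which allows critical points. The device of recording more precisely before a long excursion goes back to Ma\~n\'e \cite{Mane}.

We use the multiplicative ergodic theorem for matrices that need not be invertible, over an invertible base \cite{FLQ}. Apply it on each ergodic component, and group the Oseledets spaces according to whether the exponent is positive. This gives the following statement, in which a condition on a zero subspace is void.

\begin{theorem}[Oseledets; Froyland, Lloyd, Quas]\label{met}
There is a stationary measurable splitting $\R^m=E_t^+\oplus E_t^-$ with $DT(x_t)E_t^\pm\subset E_{t+1}^\pm$ such that, almost surely,
$$
\limsup_{s\to\infty}\frac1s\log\|DT^s(x_t)|_{E_t^-}\|\le0<\liminf_{s\to\infty}\frac1s\log\min_{v\in E_t^+,\,|v|=1}|DT^s(x_t)v|.
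$$
\end{theorem}

\begin{theorem}\label{code}
For every $\epsilon>0$ there is an $n_0$ with the following property. For $n\ge n_0$ and $0<\delta<1$ there is a random variable $Z$, taking finitely many values, such that
$$
H(Z)\le n(h_\mu(T)+\epsilon)+3m\log(1/\delta),
$$
and any two orbits with the same value of $Z$ satisfy $|x_t-y_t|\le\delta$ for $0\le t\le n$.
\end{theorem}

\begin{proof}
It suffices to prove this with $O(\epsilon)$ in place of $\epsilon$, where the implied constants do not depend on $\epsilon$, $n$ or $\delta$.

By Theorem \ref{met} we can choose $0<\gamma\le\epsilon$, $C\ge1$ and an integer $s_0$ such that the following event $\Lambda_t$ has probability at least $1-\epsilon$. The two projections of the splitting at time $t$ have norm at most $C$, and for all $s\ge s_0$,
$$
|DT^s(x_t)v|\le e^{\gamma s}|v|\ \text{ on }E_t^-,\qquad |DT^s(x_t)v|\ge e^{3\gamma s}|v|\ \text{ on }E_t^+.
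$$
Enlarge $s_0$ so that $s_0\ge1/\epsilon$, $e^{\gamma s_0}\ge2$ and $e^{s_0}\ge2C$.

Call a multiple $t$ of $s_0$ in $[0,n]$ \emph{good} if $\Lambda_t$ holds. Let $t_0<\dots<t_r$ be the good times, and put $s_k=t_{k+1}-t_k$. Let $B$ be the number of multiples which are not good, and put $A=s_0(B+1)$. Then $\E A\le\epsilon n+2s_0$. The gaps $s_k>s_0$ have total length at most $2A$. Every time in $[0,n]$ comes at most $A$ steps after $0$ or after a good time.

To \emph{record a point up to} $\eta\le1$ means to name the set containing it, in a fixed Borel partition of $K$ into sets of diameter at most $\eta$. We choose these partitions so that this costs entropy at most $m\log(1/\eta)+O(1)$. Put $c_1=(c+1)/\alpha$. The variable $Z$ consists of:
\begin{enumerate}
\item the set of good times;
\item all the points $x_0,\dots,x_n$, up to $e^{-c_1s_0}$;
\item the point $x_{t_k}$ up to $e^{-c_1s_k}$, whenever $s_k>s_0$;
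\item the points $x_0,x_{t_0},x_{t_r}$, up to $\eta=\delta e^{-2\gamma n-cA}/(2C)$.
\end{enumerate}
If there are no good times, then (4) consists of $x_0$ alone. Item (1) has entropy at most $\epsilon n+1$. Item (2) is the itinerary in a fixed finite partition, and has entropy at most $nh_\mu(T)+o(n)$. Given (1), item (3) costs $O(\E A)$, and item (4) costs $3m\log(1/\delta)+O(\epsilon n+\E A+\log C)$. This proves the bound on $H(Z)$.

Now let two orbits have the same value of $Z$, and put $w_k=y_{t_k}-x_{t_k}$. Let $u_k$ and $v_k$ be the lengths of the components of $w_k$ in the spaces $E^+_{t_k}$ and $E^-_{t_k}$ of the first orbit. Put $M_k=\max(u_k,v_k)$, so that $|w_k|/2\le M_k\le C|w_k|$. For $k<r$ we have $|w_k|\le e^{-c_1s_k}$ by (2) and (3). Lemma \ref{holder} gives
$$
|w_{k+1}-DT^{s_k}(x_{t_k})w_k|\le e^{cs_k}|w_k|^{1+\alpha}\le e^{-s_k}|w_k|\le M_k/C.
$$
With $a=e^{\gamma s_k}\ge2$, it follows that
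$$
u_{k+1}\ge a^3u_k-M_k,\qquad v_{k+1}\le av_k+M_k.
$$
If $u_k\ge v_k$, then $u_{k+1}\ge(a+1)u_k\ge v_{k+1}$. So this condition persists, and $M_k\le M_r$. If $u_k<v_k$, then the same holds at all earlier good times, and at each of those steps $M$ grows by a factor of at most $a+1\le a^2$. So $M_k\le e^{2\gamma n}M_0$. In both cases (4) gives $|w_k|\le2Ce^{2\gamma n}\eta=\delta e^{-cA}$. Also $|y_0-x_0|\le\delta e^{-cA}$. Iterating at most $A$ times from $0$ or from a good time completes the proof.
\end{proof}

\section{Permutation Entropy}

Theorem \ref{code} does not by itself determine the pattern. An orbit may return to a distance far below $e^{-n}$ of itself, and sorting a cluster of such returns could cost $\log n$ per point. We avoid this cost by supplying information only at a sparse set of times. The set must serve all pairs at once, so we use a difference cover, as Burkhardt and K\"arkk\"ainen \cite{BK} do for sorting suffixes.

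\begin{lemma}\label{cover}
Let $b\ge1$ and $\ell=b^2$. Let $S$ be the set of integers which are divisible by $b$, or which are congruent modulo $\ell$ to one of $0,\dots,b-1$. Then for all integers $i,j$ there is a $u$ with $0\le u<\ell$ such that $i-u\in S$ and $j-u\in S$.
\end{lemma}

\begin{proof}
There are $b$ values of $u$ in $[0,\ell)$ for which $i-u$ is congruent modulo $\ell$ to one of $0,\dots,b-1$. They represent all residues modulo $b$, so one of them makes $j-u$ divisible by $b$.
\end{proof}

The information supplied will be a vector of signs. We recall the classical bound on the number of such vectors.

\begin{lemma}\label{signs}
A list of $k$ linear forms on $\R^D$ takes at most $(2k+1)^D$ different sign vectors in $\{-,0,+\}^k$.
\end{lemma}

\begin{proof}
Let $f(k,D)$ be the maximum. The set of points with a given sign vector is convex. A new nonzero form divides it into at most three parts, and divides it only if it meets the kernel of that form. Hence $f(k,D)\le f(k-1,D)+2f(k-1,D-1)$. Since $f(0,D)=f(k,0)=1$, the bound follows by induction.
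\end{proof}

The derivative cannot follow a pair of points through a sudden collapse of their distance, which may happen near a critical point or when two branches meet. The next lemma shows that few of the relevant pairs collapse. It is modeled on the bound for irreducible common prefixes in \cite{KMP}.

\begin{lemma}\label{collapse}
Let $\ell\ge1$ and $J\ge2$. Let $\Gamma$ be a set of pairs in $\{0,\dots,n-1\}$, depending measurably on the orbit, such that each index lies in at most two pairs. Then the expected number of pairs $\{i,j\}\in\Gamma$ with
\begin{equation}\label{collapsing}
|x_i-x_j|<e^{-J}|x_{i-\ell}-x_{j-\ell}|
\end{equation}
is $O(\ell n\log n/J)$, with a constant depending only on $c$.
\end{lemma}

\begin{proof}
For $r>0$ and $0\le i<n$, consider the following subsets of $\{0,\dots,n-1\}$:
$$
A_i(r)=\{k:|x_k-x_i|\le r\},\qquad A_i^-(r)=\{k:|x_{k-\ell}-x_{i-\ell}|\le r\}.
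$$
By stationarity they have the same distribution. With $\lambda=2e^{c\ell}$, we always have $A_i^-(r)\subset A_i(\lambda r)$.

Let $\{i,j\}\in\Gamma$ satisfy \eqref{collapsing}, and put $D=|x_{i-\ell}-x_{j-\ell}|>0$. Call the pair \emph{active} at $r$ if $e^{-J}D\le r<D/2$. In that case $A_i^-(r)$ and $A_j^-(r)$ are disjoint, and both lie in $A_i(\lambda r)\cap A_j(\lambda r)$. So $\#A_k(\lambda r)\ge2\,\#A_k^-(r)$ for $k=i$ or for $k=j$. If $N(r)$ is the number of active pairs, it follows that
$$
\frac{\log2}2\,N(r)\le\sum_{k=0}^{n-1}\big(\log\#A_k(\lambda r)-\log\#A_k^-(r)\big).
$$
The function $F(r)=\E\sum_k\log\#A_k(r)$ is non-decreasing, with values in $[0,n\log n]$. Therefore
$$
\frac{\log2}2\int_0^\infty\E N(r)\,\frac{dr}r\le\int_0^\infty\big(F(\lambda r)-F(r)\big)\frac{dr}r\le n\log n\,\log\lambda .
$$
Each pair satisfying \eqref{collapsing} contributes $J-\log2$ to $\int N(r)\,dr/r$, and the lemma follows.
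\end{proof}

\begin{theorem}\label{upper}
If $\varphi$ is transversal, then $\limsup H_n(\varphi)/n\le h_\mu(T)$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$, let $n$ be large, and put
$$
J=\sqrt n,\qquad b=\lceil n^{1/8}\rceil,\qquad\ell=b^2,\qquad\delta=e^{-4J/\alpha},\qquad\tau=e^{-3J}.
$$
Apply Theorem \ref{code} to the times $-\ell\le t\le n$. We obtain a variable $Z$ with
$$
H(Z)\le n(h_\mu(T)+\epsilon)+o(n).
$$
For each value of $Z$ choose one orbit $(\bar x_t)$ with that value. Then $|x_t-\bar x_t|\le\delta$ at all these times. We will recover $\pi_n$ from $Z$ and three sets of ordered pairs, each of which costs entropy $o(n)$.

Let $S$ be as in Lemma \ref{cover}. For each ordered pair $(i,j)$ of distinct indices in $\{0,\dots,n-1\}$, fix $0\le u<\ell$ with $i-u,\,j-u\in S$. Put $w_{ij}=x_{j-u}-x_{i-u}$, and define
$$
G(y,z)=\int_0^1\nabla(\varphi\circ T^u)\big(y+s(z-y)\big)\,ds,\qquad g_{ij}=G(\bar x_{i-u},\bar x_{j-u}).
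$$
The vector $g_{ij}$ is determined by $Z$. We have $X_j-X_i=G(x_{i-u},x_{j-u})\cdot w_{ij}$. By Lemma \ref{holder}, this value of $G$ differs from $g_{ij}$ by at most $e^{c\ell}\delta^\alpha$. For large $n$ we have $\sqrt m\,e^{c\ell}\delta^\alpha\le\tau$, and hence
\begin{equation}\label{linear}
|X_j-X_i-g_{ij}\cdot w_{ij}|\le\tau\|w_{ij}\|_\infty .
\end{equation}

Let $\mathcal C_1$ be the set of pairs $(i,j)$ with $g_{ij}\cdot w_{ij}>\tau\|w_{ij}\|_\infty$. By \eqref{linear}, $i$ precedes $j$ for every such pair. Given $Z$, membership of $(i,j)$ is decided by the signs of the $2m$ expressions $g_{ij}\cdot w_{ij}\pm\tau w_{ij}^{(k)}$, where $w_{ij}^{(k)}$ is a coordinate of $w_{ij}$. These are linear forms in the coordinates of the points $x_t$ with $t\in S$ and $-\ell<t<n$. There are $O(n/b)$ such coordinates, and at most $2mn^2$ forms in all. By Lemma \ref{signs},
$$
H(\mathcal C_1\mid Z)=O\Big(\frac nb\log n\Big)=o(n).
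$$

Let $\mathcal C_2$ be the set of pairs $(i,j)$ with $i<j$ and $x_i=x_j$. Again $i$ precedes $j$. This set is determined by the first repetition in the orbit, so $H(\mathcal C_2)=O(\log n)$.

Let $\Gamma$ be the set of the $n-1$ pairs $(i,j)$ for which $j$ is the immediate successor of $i$ in $\pi_n$, and put $\mathcal C_3=\Gamma\setminus(\mathcal C_1\cup\mathcal C_2)$. If $(i,j)\in\mathcal C_3$, then $x_i\ne x_j$, and \eqref{linear} gives
$$
0\le X_j-X_i\le2\tau\|w_{ij}\|_\infty\le2\tau e^{c\ell}|x_{i-\ell}-x_{j-\ell}|.
$$
There are two cases. The first is $|X_j-X_i|<e^{-J}|x_j-x_i|$. By stationarity, the expected number of such pairs is at most $n\beta_n(\varphi)$. In the second case
$$
|x_j-x_i|\le2e^{c\ell-2J}|x_{i-\ell}-x_{j-\ell}|,
$$
which implies \eqref{collapsing} for large $n$. By Lemma \ref{collapse}, the expected number of these pairs is $O(n^{3/4}\log n)$. Since $\varphi$ is transversal, we conclude that $\E\#\mathcal C_3=o(n/\log n)$. Specifying first the size of $\mathcal C_3$ and then its elements, we get
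$$
H(\mathcal C_3)\le\log n+2\log n\cdot\E\#\mathcal C_3=o(n).
$$

The set $\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3$ contains $\Gamma$, and all its pairs are correctly ordered. Its transitive closure is therefore $\pi_n$. Hence
$$
H_n(\varphi)\le H(Z)+H(\mathcal C_1\mid Z)+H(\mathcal C_2)+H(\mathcal C_3)\le n(h_\mu(T)+\epsilon)+o(n).
$$
As $\epsilon$ was arbitrary, the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to combine the two bounds. We repeat the statement for convenience.

\medskip

\noindent{\bf Theorem \ref{main}.} \emph{Let $T:\R^m\to\R^m$ and $\varphi:\R^m\to\R$ be of class $C^{1+\alpha}$, where $0<\alpha\le1$. Let $K$ be compact with $T(K)\subset K$, and let $\mu$ be an invariant probability measure on $K$. Then for Lebesgue almost every polynomial $p$ of degree at most $4m+3$ we have $H_n(\varphi+p)/n\to h_\mu(T)$.}

\medskip

\begin{proof}
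Apply Lemma \ref{transversal} to the linear coefficients of $p$, with the other coefficients fixed. By Fubini's theorem, $\varphi+p$ is transversal for almost every $p$. By Lemma \ref{few}, it also has few mirrors for almost every $p$. When both properties hold, Lemma \ref{lower} and Theorem \ref{upper} show that the limit exists and equals $h_\mu(T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interval}]
Extend $T$ to a $C^{1+\alpha}$ map of $\R$. For $\varphi(x)=x$ we have $\beta_n=0$, and each point is mirrored only by itself. So Lemma \ref{lower} and Theorem \ref{upper} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complex}]
By Poincar\'e recurrence, $\mu$ is carried by the filled Julia set, which we take as $K$. By Lemma \ref{transversal}, $\varphi_\theta$ is transversal for $\theta$ outside a set of dimension zero.

Let $a_d$ be the leading coefficient of $P$, and write $e^{i\theta}z=s+it$. Then $\varphi_\theta(z)=s$, and $\varphi_\theta(P(z))$ is a polynomial in $t$ in which $t^d$ has the coefficient $\mathrm{Re}(a_di^de^{-i(d-1)\theta})$. This is nonzero for all but finitely many $\theta$ modulo $2\pi$; it is the condition in \cite{FP} for the rotated polynomial to be non-exceptional. For these $\theta$, the first two readings leave at most $d$ choices for $z$. So $\varphi_\theta$ has few mirrors, with $N=0$ and $M=d$. Lemma \ref{lower} and Theorem \ref{upper} complete the proof.
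\end{proof}

\end{document}
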